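\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\we}{\simeq}
\newcommand{\iso}{\cong}
\newcommand{\mm}{/\!\!/}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\AQ}{AQ}
\DeclareMathOperator{\TAQ}{TAQ}
\DeclareMathOperator*{\colim}{colim}

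\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mainexample}[maintheorem]{Example}
\newtheorem{mainremark}[maintheorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\title{On the uniqueness of animated structures on $\EE_\infty$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We show that an animated commutative ring is not determined by its underlying
$\EE_\infty$-ring, and we locate where the failure begins. In characteristic
$p$, the first examples are exactly $(2p-2)$-truncated. A noetherian local ring
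$R$ with residue field $k$ of characteristic $p$ is a complete intersection if
and only if every $R\oplus k[n]$ has a unique animated structure. Finally,
quasi-smooth affine derived schemes are determined by their underlying spectral
schemes, while quasi-smooth projective derived schemes are not.

\paragraph{Mathematics Subject Classification 2020.} 13D03, 14A30, 14G17, 55P43.
\end{abstract}

\tableofcontents

\section{Introduction}

The question addressed here is whether an animated (or simplicial) commutative
ring can be recovered from its underlying $\EE_\infty$-ring. Geometrically, it
asks whether a derived scheme is determined by the spectral scheme underneath
it. The answer is no, and most of our effort goes into finding the boundary
between the positive and negative cases.

Write $A^\circ$ for the $\EE_\infty$-ring underlying an animated ring $A$. Over
$\QQ$, the functor $A\mapsto A^\circ$ is an equivalence onto connective
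$\EE_\infty$-algebras. In general it is conservative, but neither fully faithful
nor essentially surjective; see~\cite[Section~25.1.2]{sag}. None of this decides
whether it is injective on equivalence classes. An {\bf animated structure} on
an $\EE_\infty$-ring $R$ is an animated ring $A$ with an equivalence
$A^\circ\we R$. We call it {\bf unique} if every animated ring $B$ with
$B^\circ\we R$ is equivalent to $A$. No compatibility with the maps to $R$ is
required, so that non-uniqueness is as strong a statement as possible.

The same question has been asked of the neighboring forgetful functors. Dugger
and Shipley~\cite{dugger-shipley} found dg algebras which are equivalent as ring
spectra without being quasi-isomorphic, and Bay{\i}nd{\i}r~\cite{bayindir} did
the same for $\EE_\infty$-dg algebras. Campos, Petersen, Robert-Nicoud, and
Wierstra~\cite{cprw} proved that in characteristic zero a commutative dg algebra
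is determined by its underlying associative dg algebra.
Flynn-Connolly~\cite{flynn-connolly} showed that this fails in characteristic
$2$, and raised the question of whether a strictly commutative dg algebra is
determined by its $\EE_\infty$-algebra. For animated rings, we know of no
treatment in the literature.

Our first theorem gives the answer together with the exact point in the
Postnikov tower at which uniqueness breaks down.

\begin{maintheorem}\label{mt:sharp}
For every prime $p$ there are $(2p-2)$-truncated animated $\FF_p$-algebras $A$
and $B$, with homotopy groups finite over $\FF_p[s,t]$, such that $A^\circ\we
B^\circ$ as $\EE_\infty$-$\FF_p$-algebras while $A$ and $B$ are not equivalent
as animated rings. There is no such pair of $(2p-3)$-truncated animated
$\FF_p$-algebras.
\end{maintheorem}

The last sentence is the easy half. It follows from a comparison of mapping
spaces in a range, of the kind given by
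Szafarczyk~\cite[Appendix~B]{szafarczyk}. If one does not ask for the optimal
bound, there is an elementary example, which may be familiar to experts.

\begin{mainexample}\label{me:square}
The homotopy groups of an animated ring carry divided powers (see for
example~\cite{richter}). The truncation $\tau_{\leq 4}\LSym_{\FF_2}(\FF_2[2])$ and
the trivial square-zero extension $\FF_2\oplus\FF_2[2]\oplus\FF_2[4]$ are
distinguished by the divided square of the class in degree $2$. Their underlying
$\EE_\infty$-algebras are equivalent by Lemma~\ref{lem:pure}.
\end{mainexample}

One might hope that such examples have to be built on purpose. Our next theorem
says that they occur over every singularity of residue characteristic $p$ which
is not a complete intersection. Recall that a noetherian local ring is a {\bf
complete intersection} if its completion is the quotient of a regular local ring
by a regular sequence.

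\begin{maintheorem}\label{mt:ci}
Let $R$ be a noetherian local ring whose residue field $k$ has characteristic
$p>0$. Then $R$ is a complete intersection if and only if the trivial
square-zero extension $R\oplus k[n]$ has a unique animated structure for every
$n\geq 1$.
\end{maintheorem}

Complete intersections are characterized by the vanishing of Andr\'e--Quillen
homology, by work of Andr\'e~\cite{andre}, Quillen~\cite{quillen}, and
Avramov~\cite{avramov}. For Theorem~\ref{mt:ci}, non-vanishing is not enough: we
must find a class which does not come from {\em topological} Andr\'e--Quillen
homology. As in the work of Avramov and of Turner~\cite{turner}, we play divided
powers off against the boundedness of a Koszul complex.

This suggests that derived complete intersections should behave well. An
animated ring or derived scheme is {\bf quasi-smooth} over a base if it is
Zariski locally the derived zero locus of finitely many functions on a smooth
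scheme. In the affine case we prove uniqueness, with no bound on the number of
homotopy groups and no hypothesis on the competing structure.

\begin{maintheorem}\label{mt:affine}
If $A$ is an animated ring which is quasi-smooth over $\ZZ$ or over a field,
then $A^\circ$ has a unique animated structure.
\end{maintheorem}

The statement does not globalize.

\begin{maintheorem}\label{mt:projective}
For every prime $p$ there are quasi-smooth $(2p-2)$-truncated derived schemes
$X_0$ and $X_1$ over $\FF_p$, with projective classical truncations, which are
equivalent as spectral schemes over $\FF_p$ but not as derived schemes over
$\FF_p$.
\end{maintheorem}

Since perfect complexes depend only on the spectral scheme, we obtain the
following.

\begin{maincorollary}\label{mc:perf}
A quasi-smooth projective derived scheme $X$ over $\FF_p$ is not determined by
the symmetric monoidal $\FF_p$-linear stable $\infty$-category $\Perf(X)$.
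\end{maincorollary}

Nuiten, To\"en, and Vezzosi~\cite{ntv} add symmetric power operations to a
symmetric monoidal $\infty$-category in order to have Tannaka duality away from
characteristic zero. The corollary shows that some such addition is needed
merely to recover the equivalence class of a projective derived scheme.

\begin{mainremark}
We also show that a finite-dimensional $\EE_\infty$-algebra can underlie
infinitely many animated algebras (Proposition~\ref{prop:infinite}) and that
perfectness of the cotangent complex of $A$ cannot be read off from $A^\circ$
(Proposition~\ref{prop:perfect}).
\end{mainremark}

Section~\ref{sec:animated} collects background and proves uniqueness in the
truncated range. In Section~\ref{sec:graded} we give two ways of producing
$\EE_\infty$-equivalences from gradings. Section~\ref{sec:detection} contains
the detection result behind Theorem~\ref{mt:ci}, and Section~\ref{sec:classes}
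the two computations behind Theorems~\ref{mt:sharp} and~\ref{mt:projective}. The
theorems are proved in Section~\ref{sec:proofs}. Further examples and some
questions are in Section~\ref{sec:examples}.

\paragraph{Conventions.} Indexing is homological and tensor products are
derived. Ordinary rings are commutative and are regarded as discrete animated
rings. We write $L_{B/A}$ for the algebraic cotangent complex and
$P\mm(f_1,\ldots,f_r)$ for the derived quotient
$P\otimes_{\ZZ[x_1,\ldots,x_r]}\ZZ$.

\section{Animated structures}\label{sec:animated}

Let $S$ be a ring. The functor $A\mapsto A^\circ$ from animated $S$-algebras to
connective $\EE_\infty$-$S$-algebras is conservative and preserves small limits
and colimits~\cite[25.1.2.2]{sag}. It extends to a functor $X\mapsto X^\circ$
from derived schemes to spectral schemes which preserves fiber products.

The free animated algebra on a connective $S$-module $M$ is
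$\LSym(M)=\bigoplus_i\LSym^iM$, and the free $\EE_\infty$-algebra is
$\bigoplus_i\D_iM$, where $\D_iM=(M^{\otimes i})_{h\Sigma_i}$. There are
natural maps
$$c\colon\D_iM\rightarrow\LSym^iM.$$
We use the following standard facts; see~\cite[Section~25.2]{sag}. Both functors
commute with base change and preserve almost perfect modules. If $i!$ is
invertible in $S$, then $c$ is an equivalence and $\D_iM$ is a retract of
$M^{\otimes i}$. If $V$ is finite free, then $\pi_*\LSym(V[1])$ is the exterior
algebra on $V$ and $\pi_*\LSym(V[2])$ is the divided power algebra, with
$\LSym^i(V[2])\we\Gamma^iV[2i]$.

We also use the basic properties of the cotangent
complex~\cite[Section~25.3]{sag}. The maps $\tau_{\leq n}A\rightarrow\tau_{\leq
n-1}A$ are square-zero extensions for $n\geq 1$. If $A\rightarrow B$ has
$n$-connective cofiber, then $L_{B/A}$ is $n$-connective. If $k$ is a field,
then $L_{k/\ZZ}$ has homotopy only in degrees $0$ and $1$.

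Here is the comparison of mapping spaces mentioned in the introduction. We
include a proof because the endpoint of the range matters to us.

\begin{proposition}\label{prop:range}
Let $p$ be a prime and let $B$ be a $(2p-3)$-truncated animated ring in which
$(p-1)!$ is invertible. For every animated ring $A$, the map
$\Map(A,B)\rightarrow\Map(A^\circ,B^\circ)$ to the space of maps of
$\EE_\infty$-rings is an equivalence.
\end{proposition}

\begin{proof}
Both sides take sifted colimits in $A$ to limits, so we may assume that
$A=\ZZ[x_1,\ldots,x_m]$. Let $R$ be the free $\EE_\infty$-ring on $m$ generators
of degree $0$, with $(p-1)!$ inverted. Then $\pi_0R=A[1/(p-1)!]$, and $R$ is a
sum of localizations of spectra $\Sigma^\infty_+BG$ where $G$ is a product of
symmetric groups. For a prime $\ell$, the $\ell$-local stable stems and the
groups $H_i(G,\ZZ_{(\ell)})$ vanish in degrees $0<i<2\ell-3$. Hence $\pi_iR=0$
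for $0<i<2p-3$.

It follows that $\pi_0R$ is obtained from $R$ by attaching $\EE_\infty$-cells of
dimensions $d\geq 2p-2$. On maps to $B^\circ$, such an attachment induces a base
change of the inclusion of the base point of $\Omega^{\infty+d-1}B$. This space
is discrete, so the inclusion is a monomorphism. Thus the second map in
$$\Map(A,B)\rightarrow\Map(A^\circ,B^\circ)\rightarrow\Map(R,B^\circ)\we(\Omega^\infty B)^m$$
is a monomorphism. The composite is an equivalence, so both maps are.
\end{proof}

Now let $k$ be a field and let $F$ be an augmented animated $k$-algebra. Set
$\AQ(F)=k\otimes_FL_{F/k}$, and define $\TAQ(F)$ in the same way using the
$\EE_\infty$-cotangent complex of $F^\circ$. For a connective $k$-module $W$,
augmented animated maps $F\rightarrow k\oplus W$ correspond to $k$-linear maps
$\AQ(F)\rightarrow W$, and augmented $\EE_\infty$-maps correspond to $k$-linear
maps $\TAQ(F)\rightarrow W$. Passing to the underlying $\EE_\infty$-map is
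precomposition with a natural map $\TAQ(F)\rightarrow\AQ(F)$. The universal
derivation gives a natural {\bf Hurewicz map} $\pi_jF\rightarrow\pi_j\TAQ(F)$
for $j>0$.

\begin{theorem}[Schwede, Lurie]\label{thm:schwede}
There is a connective $\EE_1$-ring $k^+$ with $\pi_0k^+=k$ such that $\TAQ(F)$
is naturally a connective left $k^+$-module and $\TAQ(F)\rightarrow\AQ(F)$
induces an equivalence $k\otimes_{k^+}\TAQ(F)\we\AQ(F)$.
\end{theorem}

\begin{proof}
The ring $k^+$ was introduced in~\cite{schwede}. The statement is the comparison
of cotangent complexes in~\cite[Sections~25.3.3 and~25.3.4]{sag}, applied to
the augmentation $F\rightarrow k$ and shifted down by one.
\end{proof}

\section{Graded algebras}\label{sec:graded}

Gradings are by non-negative integers, called {\bf weights}, and $M(w)$ denotes
$M$ placed in weight $w$. We forget a grading by taking the direct sum over all
weights.

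\begin{definition}
A graded complex over a field $k$ is {\bf pure} if its part of weight $w$ is
concentrated in homological degree $2w$ for each $w$.
\end{definition}

\begin{lemma}\label{lem:pure}
The functor $\pi_*$ is an equivalence from pure graded
$\EE_\infty$-$k$-algebras to ordinary commutative $k$-algebras graded by weight.
\end{lemma}

\begin{proof}
Pure complexes are closed under tensor products and have discrete mapping
spaces. Since all degrees are even, $\pi_*$ is a symmetric monoidal equivalence
from pure complexes to graded vector spaces with the sign-free symmetry. Now
pass to commutative algebra objects.
\end{proof}

Pure examples are too highly connected to reach the bound in
Theorem~\ref{mt:sharp}, so we need a second construction. For the rest of this
section, $Y$ is a scheme over $\FF_p$, and all modules and algebras are
connective and quasi-coherent on $Y$.

Discarding the weights greater than $p$ is a localization of graded modules
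which is compatible with tensor products. It therefore induces a localization of
graded $\EE_\infty$-algebras~\cite[2.2.1.9]{ha}, which we call {\bf weight
truncation}. It lifts to graded animated algebras, where it is the degreewise
quotient of a simplicial graded ring by the ideal of weights greater than $p$.

\begin{construction}\label{con:A}
Let $M$ and $N$ be modules and let $\mu\colon\LSym^pM\rightarrow N$ be a map.
The weight $p$ part of $\LSym(M(1)\oplus N(p))$ is $\LSym^pM\oplus N$, and it
receives the map $(1,-\mu)$ from $\LSym^pM$. Let $A(\mu)$ be the weight
truncation of the resulting pushout
$$\LSym(M(1)\oplus N(p))\otimes_{\LSym((\LSym^pM)(p))}\Oscr_Y.$$
As a graded module,
$$A(\mu)\we\Oscr_Y\oplus M\oplus\LSym^2M\oplus\cdots\oplus\LSym^{p-1}M\oplus N,$$
and the natural map $\LSym(M(1))\rightarrow A(\mu)$ is $\mu$ in weight $p$. The
construction is functorial in the module $N$ under $\LSym^pM$. We write $A(0)$
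for the algebra attached to the zero map to $N$, and $\overline{A}(M)$ for the
algebra obtained when $N=0$.
\end{construction}

The animated algebra $A(\mu)$ is built from $\mu$, but its
$\EE_\infty$-algebra sees only $\mu\circ c$.

\begin{lemma}\label{lem:A}
If $\mu,\mu'\colon\LSym^pM\rightarrow N$ satisfy $\mu c\we\mu'c$, then there is
an equivalence $A(\mu)^\circ\we A(\mu')^\circ$ of graded
$\EE_\infty$-$\Oscr_Y$-algebras which is the identity on $N$.
\end{lemma}

\begin{proof}
For $\nu\colon\D_pM\rightarrow N$, define $E(\nu)$ by repeating
Construction~\ref{con:A} with free $\EE_\infty$-algebras in place of free
animated algebras. The maps $c$ induce a map of the defining pushouts and hence
a map $E(\mu c)\rightarrow A(\mu)^\circ$. In weight $i<p$ it is
$c\colon\D_iM\rightarrow\LSym^iM$, and in weight $p$ it is the identity of $N$.
So it is an equivalence. The same holds for $\mu'$, and a homotopy $\mu
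c\we\mu'c$ gives an equivalence $E(\mu c)\we E(\mu'c)$ under $M\oplus N$.
\end{proof}

\begin{corollary}\label{cor:exotic}
If $\mu c\we 0$, there is a map $\LSym(M(1))^\circ\rightarrow(\Oscr_Y\oplus
N(p))^\circ$ of graded $\EE_\infty$-$\Oscr_Y$-algebras which is $\mu$ in weight
$p$.
\end{corollary}

\begin{proof}
Compose $\LSym(M(1))^\circ\rightarrow A(\mu)^\circ\we A(0)^\circ$ with the map
$A(0)\rightarrow\Oscr_Y\oplus N(p)$ which is zero on $M$ and the identity on
$N$.
\end{proof}

\section{Detecting unstable classes}\label{sec:detection}

Let $k$ be a field of characteristic $p$ and set $\Gamma=\LSym_k(k[2])$. Its
homotopy ring has basis $\gamma_m\in\pi_{2m}\Gamma$ for $m\geq 0$, with
$\gamma_a\gamma_b=\binom{a+b}{a}\gamma_{a+b}$.

\begin{lemma}\label{lem:hurewicz}
For every $i\geq 0$, the class $\gamma_{p^i}$ has non-zero Hurewicz image in
$\pi_*\TAQ(\Gamma)$.
\end{lemma}

\begin{proof}
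With its generator in weight $1$, the algebra $\Gamma$ is pure. So is $k\oplus
k[2p^i](p^i)$. Since $\binom{p^i}{a}=0$ in $k$ for $0<a<p^i$, projection onto
the span of $1$ and $\gamma_{p^i}$ is a homomorphism between their homotopy
rings. By Lemma~\ref{lem:pure}, it comes from an augmented $\EE_\infty$-map
$\Gamma^\circ\rightarrow k\oplus k[2p^i]$. The corresponding map
$\TAQ(\Gamma)\rightarrow k[2p^i]$ is non-zero on the Hurewicz image of
$\gamma_{p^i}$.
\end{proof}

\begin{proposition}\label{prop:detection}
Let $F$ be an animated $k$-algebra such that $\pi_0F=k$ and $\pi_jF=0$ for $j\gg
0$. If $\pi_2\AQ(F)\neq 0$, then $\pi_j\TAQ(F)\rightarrow\pi_j\AQ(F)$ fails to
be surjective for some $j\geq 3$.
\end{proposition}

\begin{proof}
Let $F'=\LSym(\pi_1F[1]\oplus\pi_2F[2])$. The natural map $F'\rightarrow F$ is
bijective on $\pi_0$ and $\pi_1$ and surjective on $\pi_2$. So $L_{F/F'}$ is
$3$-connective, and $\pi_j\AQ(F')\rightarrow\pi_j\AQ(F)$ is surjective for
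$j\leq 2$. In other words, in these degrees every class of $\pi_j\AQ(F)$ comes
from $\pi_jF$, and in particular from $\pi_j\TAQ(F)$. Choose $x\in\pi_2F$ with
non-zero image in $\pi_2\AQ(F)$, and let $\Gamma\rightarrow F$ classify $x$.

Suppose that $\pi_*\TAQ(F)\rightarrow\pi_*\AQ(F)$ is surjective. Extend the
image of $x$ to a homogeneous basis of $\pi_*\AQ(F)$ and lift the other basis
elements, of degrees $d_\alpha$ say. We obtain a map of $k^+$-modules
$$\TAQ(\Gamma)\oplus\bigoplus_\alpha k^+[d_\alpha]\rightarrow\TAQ(F).$$
As $\AQ(\Gamma)\we k[2]$, Theorem~\ref{thm:schwede} shows that this map becomes
an equivalence after applying $k\otimes_{k^+}-$. Its cofiber is connective and
$\pi_0k^+=k$, so it is an equivalence. Hence
$\pi_*\TAQ(\Gamma)\rightarrow\pi_*\TAQ(F)$ is injective.

By Lemma~\ref{lem:hurewicz} and the naturality of the Hurewicz map, every
$\gamma_{p^i}$ now has non-zero image in $\pi_{2p^i}F$. This contradicts the
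boundedness of $F$.
\end{proof}

\section{Two classes killed by the comparison map}\label{sec:classes}

To use Construction~\ref{con:A} we need non-zero maps $\mu$ with $\mu c\we 0$.
The identity of $\LSym^p(\FF_p[2])\we\FF_p[2p]$ is one, but its target sits in
degree $2p$. We give two ways to reach degree $2p-2$. The first uses local
cohomology in codimension two.

\begin{lemma}\label{lem:local}
Let $S=\FF_p[s,t]$ and $M=S/(s,t)$. There are a discrete $S$-module $N_0$ of
finite length and a non-zero map $\mu\colon\LSym^p_SM\rightarrow N_0[2p-2]$ such
that $\mu c\we 0$.
\end{lemma}

\begin{proof}
Let $a\colon M\rightarrow S[2]$ be the projection of the Koszul resolution onto
its top term, and set
$$\mu_0=\LSym^p(a)\colon\LSym^pM\rightarrow\LSym^p(S[2])\we S[2p].$$
After base change to $S/(s,t)$, the map $a$ has a section, and hence so does
$\mu_0$. Thus $\mu_0\neq 0$.

By naturality, $\mu_0c$ factors through $c\colon\D_p(S[2])\rightarrow S[2p]$.
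The source of this map is $2p$-connective, so the map is determined by its
effect on $\pi_{2p}$. There it sends the generator to
$\gamma_1^p=p!\,\gamma_p=0$. So $\mu_0c\we 0$.

Let $C$ be either $\LSym^pM$ or $\D_pM$. It vanishes after inverting $s$ or $t$,
so $\Hom(C,S[2p])\iso\Hom(C,\mathrm{R}\Gamma_{(s,t)}(S)[2p])$. The local
cohomology of $S$ is $\colim_rS/(s^r,t^r)[-2]$, and $C$ is almost perfect.
Therefore
$$\Hom(C,S[2p])\iso\colim_r\Hom(C,S/(s^r,t^r)[2p-2]),$$
compatibly with $c$. For $r$ large, $\mu_0$ lifts to a map $\mu$ as required,
with $N_0=S/(s^r,t^r)$.
\end{proof}

The second uses the cohomology of the group scheme $\alpha_p$ over $\FF_p$. Its
representations are the modules over $U=\FF_p[\partial]/(\partial^p)$, with
$\partial$ acting on tensor products by the Leibniz rule. Let $V$ be the regular
representation, with basis $v_i=\partial^iv_0$ for $0\leq i\leq p-1$. The
elements $v_i^p\in\Sym^pV$ are invariant. Taking the coefficient of $v_0^p$ is a
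$U$-linear map $\rho\colon\Sym^pV\rightarrow\FF_p$. Fix a generator $y$ of the
one-dimensional space $\Ext_U^{2p-2}(\FF_p,\FF_p)$.

\begin{lemma}\label{lem:alpha}
The composite
$\D_pV\xrightarrow{c}\Sym^pV\xrightarrow{\rho}\FF_p\xrightarrow{y}\FF_p[2p-2]$
is zero in the derived category of $U$.
\end{lemma}

\begin{proof}
For any complex $C$ of $U$-modules, $\Hom(C,\FF_p[2p-2])$ is dual to
$\pi_{2p-2}(\FF_p\otimes_UC)$. So it is enough to show that $\rho c$ induces
zero on the latter groups. Introduce an internal grading in which $\partial$ has
degree $1$ and $v_i$ has degree $i$. The maps $c$ and $\rho$ preserve it. The
resolution
$$\cdots\rightarrow U\xrightarrow{\partial}U\xrightarrow{\partial^{p-1}}U\xrightarrow{\partial}U$$
of $\FF_p$ shows that $\Tor^U_{2p-2}(\FF_p,\FF_p)$ lies in internal degree
$p(p-1)$.

On the other hand, $V^{\otimes p}$ is a free $U$-module, since over a Hopf
algebra the tensor product of a free module with any module is free. Its top
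internal degree is $p(p-1)$, so its homogeneous generators have degrees at most
$p(p-1)-(p-1)$. Hence
$$\FF_p\otimes_U\D_pV\we(\FF_p\otimes_UV^{\otimes p})_{h\Sigma_p}$$
vanishes in internal degree $p(p-1)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We take the theorems in the order in which they were stated.

\begin{proof}[Proof of Theorem~\ref{mt:sharp}]
The last assertion follows from Proposition~\ref{prop:range} and conservativity.
For the first, take $S$, $M$, and $\mu$ as in Lemma~\ref{lem:local} and set
$N=N_0[2p-2]$. By Lemma~\ref{lem:A}, $A(\mu)^\circ\we A(0)^\circ$ as
$\EE_\infty$-$S$-algebras. The homotopy groups of these algebras are finite over
$S$.

For $1\leq i<p$, the module $\LSym^iM$ is a retract of $M^{\otimes i}$, which is
$(2i-2)$-truncated because $M$ is discrete and has projective dimension $2$.
Hence $\overline{A}=\overline{A}(M)$ is $(2p-4)$-truncated. So $A(\mu)$ and
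$A(0)$ are $(2p-2)$-truncated, and for each of them the projection to
$\overline{A}$ is the $(2p-3)$-truncation. For $A(0)$ this projection has a
section, by functoriality in $N$. It is therefore enough to show that
$A(\mu)\rightarrow\overline{A}$ has no section in animated rings.

Suppose that $\sigma$ is a section. The homotopy classes of lifts of
$S\rightarrow\overline{A}$ to $A(\mu)$ form a torsor under
$\Ext^{2p-2}_S(L_{S/\ZZ},N_0)$. This group is zero, as $L_{S/\ZZ}$ has
projective amplitude in $[0,1]$ and $2p-2\geq 2$. Thus $\sigma$ refines to a
section in animated $S$-algebras.

As a module, $A(\mu)\we\overline{A}\oplus N$. So the restriction of $\sigma$ to
$M$ has the form $(1,b)\colon M\rightarrow M\oplus N$ for some $b$. It follows
that the two composites
\begin{gather*}
\LSym(M)\rightarrow\overline{A}\xrightarrow{\sigma}A(\mu),\\
\LSym(M)\xrightarrow{\LSym(1,b)}\LSym(M\oplus N)\rightarrow A(\mu)
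\end{gather*}
agree. The first is zero on $\LSym^pM$. To compute the second, write
$$\LSym^p(M\oplus N)\we\bigoplus_{i=0}^p\LSym^{p-i}M\otimes\LSym^iN.$$
The summands with $i>0$ have weight $p-i+ip>p$ and map to zero in $A(\mu)$. So
the second composite restricts on $\LSym^pM$ to $\mu$, followed by the inclusion
of the summand $N$. Hence $\mu\we 0$, a contradiction.
\end{proof}

Next we apply Proposition~\ref{prop:detection} to a Koszul complex.

\begin{proof}[Proof of Theorem~\ref{mt:ci}]
Write the completion as $\widehat{R}=P/I$ with $P$ a regular local ring, and let
$F=\widehat{R}\otimes_Pk$. This is an animated $k$-algebra with $\pi_0F=k$, and
it is bounded because $P$ is regular. By base change, $\AQ(F)\we
k\otimes_{\widehat{R}}L_{\widehat{R}/P}$ and
$k\otimes_{\widehat{R}}L_{\widehat{R}/R}\we 0$. Transitivity therefore gives a
cofiber sequence
\begin{equation}\label{eq:transitivity}
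k\otimes_PL_{P/\ZZ}\rightarrow k\otimes_RL_{R/\ZZ}\rightarrow\AQ(F),
\end{equation}
whose second map is induced by $R\rightarrow F$. The first term is the fiber of
$L_{k/\ZZ}\rightarrow L_{k/P}$, so it is $1$-truncated. We use the criterion of
Andr\'e and Quillen: $I$ is generated by a regular sequence if and only if
$\pi_2\AQ(F)=0$, and in that case $\AQ(F)$ is $1$-truncated.
See~\cite[Chapitre~VI]{andre} or~\cite{quillen}.

Suppose that $R$ is a complete intersection. Then we may choose $I$ to be
generated by a regular sequence, and $k\otimes_RL_{R/\ZZ}$ is $1$-truncated
by~\eqref{eq:transitivity}. An animated ring $B$ with $B^\circ\we R\oplus k[n]$
is a square-zero extension of $R$ by $k[n]$, classified by an element of
$\Ext^{n+1}_R(L_{R/\ZZ},k)$. This group vanishes for $n\geq 1$, so $B\we R\oplus
k[n]$.

Suppose that $R$ is not a complete intersection. By
Proposition~\ref{prop:detection}, there are $j\geq 3$ and a non-zero map
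$\AQ(F)\rightarrow k[j]$ which vanishes on $\TAQ(F)$. It defines a map
$F\rightarrow k\oplus k[j]$, whose restriction to $R$ we call $d$. The
derivation $d$ is trivial as an $\EE_\infty$-derivation. It is non-trivial as an
animated derivation, because the second map in~\eqref{eq:transitivity} is an
isomorphism on $\pi_j$. Form the pullback
$$B=R\times_{k\oplus k[j]}k$$
of $d$ and the zero section. Since the forgetful functor preserves pullbacks,
$B^\circ\we R\oplus k[j-1]$, even as $\EE_\infty$-$\ZZ$-algebras. An animated
section of $B\rightarrow\pi_0B=R$ would trivialize $d$. So there is none, and
$B$ is not equivalent to the animated ring $R\oplus k[j-1]$.
\end{proof}

For Theorem~\ref{mt:affine} we need a lemma which, for ordinary complete
intersections, goes back to Tate~\cite{tate} and Sj\"odin~\cite{sjodin}. If
$\kappa$ is a residue field of an animated ring $A$, write
$E_A=\Ext^*_A(\kappa,\kappa)$. This graded ring is degreewise dual to
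$\pi_*(\kappa\otimes_A\kappa)$.

\begin{lemma}\label{lem:ext}
Let $(P,\mfrak,\kappa)$ be a regular local ring and let $A=P\mm(f_1,\ldots,f_r)$
with $f_i\in\mfrak$. Then $E_A$ is generated as a ring in degrees at most $2$.
\end{lemma}

\begin{proof}
If $f_i\notin\mfrak^2$, we can replace $P$ by the regular ring $P/f_i$. So we
may assume that every $f_i$ is in $\mfrak^2$. We induct on $r$. For $r=0$, the
ring $E_A$ is an exterior algebra on classes of degree $1$. In general, write
$A=A'\mm f$ with $f=f_r$.

We have $\kappa\otimes_{A'}A\we\LSym_\kappa(\kappa[1])$ and
$$\kappa\otimes_A\kappa\we(\kappa\otimes_{A'}\kappa)\otimes_{\kappa\otimes_{A'}A}\kappa.$$
Thus $\kappa\otimes_A\kappa$ is obtained from $\kappa\otimes_{A'}\kappa$ by
attaching a cell along the class of $f$ in
$\pi_1(\kappa\otimes_{A'}\kappa)\iso\mfrak/\mfrak^2$. This class is zero, so
$\kappa\otimes_{A'}\kappa\rightarrow\kappa\otimes_A\kappa$ has a retraction.
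Hence the ring homomorphism $E_A\rightarrow E_{A'}$ is surjective.

The cofiber sequence of $A$-modules
$\kappa\otimes_{A'}A\rightarrow\kappa\xrightarrow{\chi}\kappa[2]$ shows that its
kernel is $E_A\chi$. The subring of $E_A$ generated in degrees at most $2$
contains $\chi$ and, by the inductive hypothesis, surjects onto $E_{A'}$. By
induction on the degree, it is all of $E_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:affine}]
Let $B$ be an animated ring and $e\colon A^\circ\we B^\circ$ an equivalence. By
Proposition~\ref{prop:range} with $p=2$, the composite
$A^\circ\rightarrow\tau_{\leq 1}B^\circ$ comes from an animated map. The
obstructions to lifting this map up the Postnikov tower of $B$ lie in
$\Ext^{n+1}_A(L_{A/\ZZ},\pi_nB)$ for $n\geq 2$. These groups vanish, since
$L_{A/\ZZ}$ has projective amplitude in $[0,1]$. (Over a field $k$, use
transitivity and the fact that $L_{k/\ZZ}$ is $1$-truncated.) We obtain an
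animated map $f\colon A\rightarrow B$ which agrees with $e$ on $\pi_0$ and
$\pi_1$. It need not agree with $e$ in higher degrees, but we claim that it is
an equivalence.

Let $\kappa$ be the residue field of a maximal ideal of $\pi_0A\iso\pi_0B$, and
let $J$ be the fiber of $\kappa\otimes_AB\rightarrow\kappa$. As a
$\kappa$-module, $J\we\kappa\otimes_A\cofib(f)$, so $J$ is $2$-connective. There
is a fiber sequence
\begin{equation}\label{eq:tor}
J\otimes_B\kappa\rightarrow\kappa\otimes_A\kappa\rightarrow\kappa\otimes_B\kappa.
\end{equation}
Because of $e$, the last two terms have homotopy groups of the same finite
dimension in each degree. The second map in~\eqref{eq:tor} is surjective on
$\pi_j$ for $j\leq 2$, hence bijective. Dually, the ring homomorphism
$E_B\rightarrow E_A$ is bijective in degrees at most $2$. By Lemma~\ref{lem:ext},
applied to the localization of $A$, it is surjective in all degrees, and hence
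bijective. Therefore $J\otimes_B\kappa\we 0$.

The homotopy groups of $J$ are modules over $\pi_0(\kappa\otimes_AB)=\kappa$, so
the lowest non-zero one would survive in $J\otimes_B\kappa$. Hence $J\we 0$. We
have shown that $\kappa\otimes_A\cofib(f)\we 0$ for every maximal ideal. The
homotopy groups of $B$ are finitely generated over $\pi_0B$, again because of
$e$, so Nakayama's lemma gives $\cofib(f)\we 0$.
\end{proof}

For Theorem~\ref{mt:projective} we construct a torsor under a Frobenius kernel
which has a section as a spectral scheme. To move Lemma~\ref{lem:alpha} onto a
projective variety, we use the following case of an approximation theorem in the
style of Godeaux and Serre.

\begin{theorem}[{Antieau--Bhatt--Mathew~\cite[Theorem~1.2]{abm}}]\label{thm:abm}
Let $G$ be a finite group scheme over $\FF_p$ and let $d\geq 0$. There is a
smooth projective $\FF_p$-scheme $Y$ with a map $Y\rightarrow BG$ such that
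$H^i(BG,\Oscr)\rightarrow H^i(Y,\Oscr_Y)$ is injective for $i\leq d$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{mt:projective}]
Set $n=2p-2$ and apply Theorem~\ref{thm:abm} with $G=\alpha_p$ and $d=n$. We
keep the names $V$, $\rho$, and $y$ for the pullbacks to $Y$ of the objects of
Lemma~\ref{lem:alpha}. Thus $V$ is a vector bundle and $y$ is a non-zero element
of $H^n(Y,\Oscr_Y)$. The map $\mu=y\rho\colon\Sym^pV\rightarrow\Oscr_Y[n]$
satisfies $\mu c\we 0$. It sends the global section $v_0^p$ to $y$ and the
global sections $v_i^p$ with $i>0$ to zero.

{\em The two derived schemes.} Let $\VV=\Spec_Y\Sym(V)$ and let
$$\varphi=(v_0^p,\ldots,v_{p-1}^p)\colon\VV\rightarrow\mathbb{A}^p_Y.$$
The sections $v_i^p$ trivialize the Frobenius pullback of $V$, and $\varphi$ is
the relative Frobenius of $\VV$ over $Y$. It is a finite flat homomorphism of
smooth group schemes over $Y$. Write $K$ for its kernel.

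Let $W$ be a simplicial vector space modeling $\FF_p[1]$ and set
$\Lambda=(\FF_p\oplus W)^{\otimes n}$. This is the derived zero locus of $n$ zero
functions on a point, so it is quasi-smooth and $n$-truncated. The simplicial
subring $\FF_p\oplus W^{\otimes n}$ gives an animated map
$\FF_p\oplus\FF_p[n]\rightarrow\Lambda$ which is split as a map of modules. Let
$Y'=Y\times\Spec\Lambda$, and let $u\in\pi_0\Gamma(Y',\Oscr_{Y'})$ be the image
of $y$ under $\Oscr_Y\oplus\Oscr_Y[n]\rightarrow\Oscr_{Y'}$. Then $u\neq 0$.

Define $X_0$ and $X_1$ to be the pullbacks of $\varphi$ along the maps
$Y'\rightarrow\mathbb{A}^p_Y$ given by $(0,\ldots,0)$ and $(u,0,\ldots,0)$,
respectively. Both are finite flat and quasi-smooth over $Y'$. So they are
quasi-smooth over $\FF_p$ and $n$-truncated, and their classical truncations are
finite over $Y$.

{\em The spectral schemes agree.} Corollary~\ref{cor:exotic} gives a graded
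$\EE_\infty$-map
$$\sigma\colon\Sym(V)\rightarrow\Oscr_Y\oplus\Oscr_Y[n](p)$$
which is $\mu$ in weight $p$. Restrict it along $\varphi$ to
$\Oscr_Y[z_0,\ldots,z_{p-1}]$, where each $z_i$ has weight $p$. This polynomial
algebra has the same weight truncation as the free $\EE_\infty$-algebra on the
$z_i$, and the target of $\sigma$ vanishes in weights greater than $p$. So the
restriction is determined up to homotopy by the images of the $z_i$. It is
therefore homotopic to the $\EE_\infty$-map underlying the animated map
$(z_0,\ldots,z_{p-1})\mapsto(y,0,\ldots,0)$. Composing with the map to
$\Oscr_{Y'}$, we see that $\sigma$ defines a section of
$X_1^\circ\rightarrow(Y')^\circ$.

Translation gives an isomorphism
$\VV\times_YK\iso\VV\times_{\mathbb{A}^p_Y}\VV$ over $\VV$. Pulling back along
the projection $q\colon X_1\rightarrow\VV$, we get an equivalence
$$X_1\times_{Y'}X_0\we X_1\times_{Y'}X_1$$
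over $X_1$. Now pass to spectral schemes and pull back along the section. The
result is an equivalence $X_0^\circ\we X_1^\circ$ over $(Y')^\circ$.

{\em The derived schemes differ.} A derived scheme $X$ over $\FF_p$ has a
natural absolute Frobenius $\mathrm{Fr}_X$, given on simplicial rings by the
degreewise $p$th power. Consider the condition that $\mathrm{Fr}_X$ factor
through the reduced subscheme of $X$. This depends only on the equivalence class
of $X$ over $\FF_p$. The reduced subscheme of both $X_0$ and $X_1$ is $Y$, and
it maps to $\VV$ as the zero section.

The condition holds for $X_0=K\times\Spec\Lambda$. Indeed, the $p$th power
kills the augmentation ideal of $\Oscr_K$ and the ideal $W$ in $\FF_p\oplus W$.

Suppose that it holds for $X_1$. Then $\mathrm{Fr}_\VV\circ q\we
q\circ\mathrm{Fr}_{X_1}$ factors through the zero section of $\VV$. So it pulls
back the tautological section $\tau$ of $V^\vee$ on $\VV$ to zero. But
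$\mathrm{Fr}_\VV^*\tau$ is the section $(v_0^p,\ldots,v_{p-1}^p)$ of the trivial
bundle of rank $p$, whose pullback along $q$ is $(u,0,\ldots,0)$ by the
definition of $X_1$. Hence $u$ maps to zero in $\pi_0\Gamma(X_1,\Oscr_{X_1})$.
This is impossible, because $u\neq 0$ and $X_1^\circ\rightarrow(Y')^\circ$ has a
section.
\end{proof}

\section{Examples and questions}\label{sec:examples}

\subsection{Infinitely many structures}

The examples so far come in pairs, but Construction~\ref{con:A} also produces
families.

\begin{proposition}\label{prop:infinite}
Let $k$ be an algebraically closed field of characteristic $p$. There is an
$\EE_\infty$-$k$-algebra with finite-dimensional homotopy ring which underlies
infinitely many pairwise inequivalent animated $k$-algebras.
\end{proposition}

\begin{proof}
Let $V=k^4$ and $M=V[2]$. The complex $\D_pM$ is $2p$-connective, and on
$\pi_{2p}$ the map $c$ is the multiplication map $\Sym^pV\rightarrow\Gamma^pV$.
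Its image $W$ is spanned by the divided power monomials other than the $p$th
divided powers of the four basis vectors. So $W$ has codimension $4$ and
dimension $\binom{p+3}{3}-4\geq 6$.

Each linear retraction $\Gamma^pV\rightarrow W$ gives a map
$\mu\colon\LSym^pM\rightarrow W[2p]$, and $\mu c$ does not depend on the
retraction. By Lemma~\ref{lem:A}, all the algebras $A(\mu)^\circ$ are
equivalent.

We have $\pi_2A(\mu)=V$, and the kernel of the retraction is the kernel on
$\pi_{2p}$ of the map $\LSym(V[2])\rightarrow A(\mu)$ which induces the identity
on $\pi_2$. So the animated $k$-algebra $A(\mu)$ determines the
$\mathrm{GL}(V)$-orbit of this kernel. The complements of $W$ form a variety of
dimension $4\dim W\geq 24$, which is not covered by finitely many orbits of a
group of dimension $16$.
\end{proof}

\subsection{The cotangent complex}

Theorem~\ref{mt:affine} concerns algebras whose cotangent complex has amplitude
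in $[0,1]$. It already fails for the simplest algebra with amplitude in $[0,2]$.

\begin{proposition}\label{prop:perfect}
Let $k$ be a field of characteristic $p$ and let $\Gamma=\LSym_k(k[2])$. There
is an animated $k$-algebra $\Gamma'$ such that $(\Gamma')^\circ\we\Gamma^\circ$
and $L_{\Gamma'/k}$ is not perfect.
\end{proposition}

\begin{proof}
Let $T_i=\overline{A}(k[2p^i])$, regraded so that its generator $x_i$ has weight
$p^i$. It is pure, with homotopy ring $k[x_i]/(x_i^p)$. Set
$\Gamma'=\bigotimes_{i\geq 0}T_i$. The assignment $x_i\mapsto\gamma_{p^i}$ is an
isomorphism $\pi_*\Gamma'\iso\pi_*\Gamma$, so $(\Gamma')^\circ\we\Gamma^\circ$
by Lemma~\ref{lem:pure}. The augmented maps $\Gamma'\rightarrow T_i\rightarrow
k\oplus k[2p^i]$ are non-zero on $x_i$. Hence $\pi_{2p^i}\AQ(\Gamma')\neq 0$ for
every $i$.
\end{proof}

\subsection{Questions}

The proof of Theorem~\ref{mt:ci} produces a single value of $n$ and does not
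identify it.

\begin{question}
If $R$ is as in Theorem~\ref{mt:ci} and is not a complete intersection, does
uniqueness fail for $R\oplus k[n]$ for infinitely many $n$?
\end{question}

The classical truncations in Theorem~\ref{mt:projective} are non-reduced local
complete intersections, and the nilpotents are used in the proof.

\begin{question}
Is there a pair as in Theorem~\ref{mt:projective} whose classical truncations
are smooth?
\end{question}

\end{document}
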